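\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Stresses Without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a graph $G$ on $n$ vertices and a dimension $d$. Connelly, Gortler and Theran showed that the general position stress matrices of rank $n-d-1$ form an irreducible set. We study the variety of \emph{all} stress matrices of rank at most $n-d-1$. We show that it is irreducible whenever $G$ is $\bigl(\binom d2+2\bigr)$-connected, and that this bound is best possible in every dimension. One step below the bound we find all of its components. As an application, we characterize the connected graphs with an irreducible stress variety in dimension three. When $d$ is part of the input, deciding reducibility is NP-hard.
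\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices and $m$ edges, and let $1\le d\le n-2$. Edge weights $\omega$ are an equilibrium stress of a framework $(G,\p)$ when
\[
\sum_{j}\omega_{ij}(\p_i-\p_j)=0\qquad\text{for every vertex } i .
\]
These equations put the coordinates of $\p$ in the kernel of the weighted Laplacian $\Omega$, which is called the stress matrix. The rank and signature of $\Omega$ are used to certify global and universal rigidity. It is therefore natural to forget $\p$ and collect the stresses of all frameworks with a $d$-dimensional affine span. This gives the \defn{stress variety}
\[
\Sigma_d=\{\omega\in\CC^E:\rank\Omega\le n-d-1\}
\]
and its real locus, the \defn{real stress variety}.

Connelly, Gortler and Theran \cite{CGT} ask when the stress variety is irreducible. They answer the question for an open subset of it. A \defn{Gstress} is a stress matrix of rank $n-d-1$ whose kernel framework is in general position. Their main theorem says that, for a $(d+1)$-connected graph, the real Gstresses form an irreducible set of dimension $m-\binom{d+1}2$. They extend this to stresses of that rank in which every vertex neighborhood spans. More degenerate stresses, and those of lower rank, are not treated.

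The whole variety is understood in the two lowest dimensions, under other names. The variety $\Sigma_1$ is cut out by the Kirchhoff polynomial, which is irreducible when $G$ is $2$-connected. Denham, Schulze and Walther \cite{DSW} proved that $\Sigma_2$ is integral and Cohen--Macaulay when $G$ is $3$-connected, and they did so for realizations of all $3$-connected matroids. For sparse symmetric matrices, Conca and Welker \cite{CW} give a sufficient condition for primality in terms of matching decompositions of the complement graph. Deng and Kretschmer \cite{DK} treat submaximal minors, and Liwski \cite{Liw} decomposes the variety of orthogonal representations when the complement is a forest. We know of no earlier result for $d\ge3$ saying that some amount of connectivity, independent of $n$, makes $\Sigma_d$ irreducible.

\paragraph{Results and guide to reading}
Our main result removes both the general position hypothesis and the exact rank hypothesis. It also determines how much connectivity this takes.

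\begin{theorem}\label{thm:main}
Let $G$ be $\bigl(\binom d2+2\bigr)$-connected. Then the real and complex stress varieties are irreducible of dimension $m-\binom{d+1}2$, and the real Gstresses are Zariski dense in them. The $(n-d)$-minors of $\Omega$ generate a prime ideal with Cohen--Macaulay quotient.

For every $d\ge1$ there are arbitrarily large $\bigl(\binom d2+1\bigr)$-connected graphs whose real and complex stress varieties are reducible.
\end{theorem}

The threshold is $2,3,5,8,\dots$ for $d=1,2,3,4,\dots$. It agrees with $d+1$ only in the two known cases. Theorem~\ref{thm:main} is proved in Section~\ref{sec:whole}, where we also apply it to frameworks and to sparse symmetric matrices. In Section~\ref{sec:below} we describe exactly what happens one step below the threshold.

\begin{theorem}\label{thm:components}
Let $d\ge3$ and $\kappa=\binom d2+1$, and let $G$ be $\kappa$-connected. The irreducible components of $\Sigma_d$ are the closure of the Gstresses and the following sets.
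\begin{enumerate}
\item[(a)] For each set $S$ of $\kappa$ vertices and each choice of $\kappa+d-1$ components of $G-S$: the weights for which the principal submatrices of $\Omega$ on the chosen components are all singular.
\item[(b)] When $d=3$, for each cut of four edges with at least two vertices on each side: the weights that vanish on the cut and restrict, on each side, to a point of $\Sigma_1$ for that side.
\end{enumerate}
Each component has dimension $m-\binom{d+1}2$, and its real points are Zariski dense in it.
\end{theorem}

This completely answers the irreducibility question in three-space.

\begin{corollary}\label{cor:three}
Let $G$ be a connected graph with at least five vertices. Its real or complex stress variety in dimension $3$ is irreducible if and only if $G$ is $4$-connected, every cut of four edges isolates a vertex, and deleting any four vertices leaves at most five components.
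\end{corollary}

For example, $K_{4,5}$ has an irreducible stress variety in dimension $3$. The graph $K_{4,6}$ does not, and neither do two copies of $K_4$ joined by a perfect matching. (The complement of the last graph appears as an obstruction to primality in \cite[Lemma 7.10]{CW}.) One would like such a criterion in every dimension. Section~\ref{sec:hard} shows that no criterion can be checked in time polynomial in both $n$ and $d$, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given $d$ and a $(d+1)$-connected graph $G$, it is NP-hard to decide whether the real stress variety is reducible. The same holds for the complex one.
\end{theorem}

We do not obtain a combinatorial criterion for a fixed $d\ge4$ when the connectivity lies between $d+1$ and $\binom d2$.

Our treatment of nondegenerate stresses follows Lov\'asz, Saks and Schrijver \cite{LSS}, Alfakih \cite{Alf} and \cite{CGT}. The new part is a sharp lower bound on the codimension of the degenerate ones, along with an analysis of the case of equality. It starts from the standard device of fixing a kernel vector. Han and Liang \cite{HL} use that device to compute the codimension of the sparse symmetric matrices having one null vector of given support. We also have to account for the rest of the kernel.

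\section{Background}

We work over $\CC$ unless we say otherwise. Our conventions from algebraic geometry are in Appendix~\ref{app}.

\subsection{Stresses and kernel frameworks}

Write $N[v]$ for a vertex $v$ together with its neighbors. For $X\subseteq V$, write $\Omega[X]$ for the principal submatrix on $X$, and $\CC^X$ for the vectors supported on $X$. Orient the edges arbitrarily. For $x\in\CC^V$ and $e=ij$, put $x(e)=x_i-x_j$. The stress matrix is defined by
\[
x^t\Omega y=Q_\omega(x,y):=\sum_{e\in E}\omega_e\,x(e)y(e).
\]
We regard $Q_\omega$ as a form on $W=\CC^V/\CC\one$. Its kernel is $K(\omega)$, and the \defn{nullity} of $\omega$ is $\dim K(\omega)=n-1-\rank\Omega$. So $\Sigma_d$ consists of the weights of nullity at least $d$.

If the nullity is $k$, a basis of $K(\omega)$ supplies the coordinates of an affinely spanning \defn{kernel framework} $\p$ in $\CC^k$. For a nonempty $X\subseteq V$, the following are equivalent:
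\begin{itemize}
\item the points $\p_i$, $i\in X$, affinely span $\CC^k$;
\item no nonzero element of $K(\omega)$ is constant on $X$;
\item the columns of $\Omega$ outside $X$ are linearly independent.
\end{itemize}
We then say that $X$ \defn{spans}. A Gstress has nullity $d$, and every set of $d+1$ vertices spans.

\begin{definition}
A vertex $v$ is flat for $\omega$ if $N[v]$ does not span.
\end{definition}

\subsection{Conics at infinity}

The following standard fact also holds when a fixed symmetric form is added to every $Q_\omega$.

\begin{lemma}\label{lem:tangent}
Let $Z\subseteq\CC^E$ be an irreducible variety. At a general $\omega\in Z$, every tangent vector $\dot\omega$ satisfies $\sum_e\dot\omega_e\,x(e)y(e)=0$ for all $x,y\in K(\omega)$.
\end{lemma}
\begin{proof}
Near $\omega$ the kernels form a vector bundle over $Z$. Extend $x$ to a section $x(t)$ along a curve $\omega(t)$ with velocity $\dot\omega$, and differentiate $Q_{\omega(t)}(x(t),y)=0$ at $t=0$.
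\end{proof}

These equations have rank $\binom{k+1}2$ unless some nonzero quadratic form vanishes on all the edge vectors $\p_i-\p_j$. In that case the edge directions are \defn{on a conic at infinity}.

Near a point of nullity $d$, the ideal of $(n-d)$-minors is generated by the entries of a symmetric $d\times d$ Schur complement. Their differentials are the equations in Lemma~\ref{lem:tangent}. So if there is no conic at infinity, the scheme defined by the minors is smooth at that point, of codimension $\binom{d+1}2$.

The next lemma is due to Alfakih and coauthors; see \cite{AY} and the account in \cite{conics}. We include a proof since we need it over $\CC$.

\begin{lemma}\label{lem:conic}
If the edge directions of the kernel framework are on a conic at infinity, then some vertex is flat.
\end{lemma}
\begin{proof}
Let $B\neq0$ be a symmetric bilinear form defining the conic. Put $q_i=B(\p_i,\p_i)$ and
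\[
M_{ij}=B(\p_i-\p_j,\p_i-\p_j)=q_i+q_j-2B(\p_i,\p_j).
\]
Then $\Omega M=(\Omega q)\one^t$. The matrix $M$ vanishes on the edges and on the diagonal, so $\Omega M$ has zero diagonal. Hence $\Omega q=0$ and $\Omega M=0$. Since $\p$ affinely spans, $M\ne0$. A nonzero column of $M$, indexed by $v$, is a kernel vector that vanishes on $N[v]$.
\end{proof}

\section{The general position component (mostly review)}

From \cite[Theorem 4.2]{CGT} we need only that a $(d+1)$-connected graph has a real Gstress. This part of the theorem goes back to \cite{Alf}. Let $\GG$ be the Zariski closure of the complex Gstresses.

\begin{proposition}\label{prop:G}
Let $G$ be $(d+1)$-connected. Then $\GG$ is an irreducible component of $\Sigma_d$ of codimension $\binom{d+1}2$, and the real Gstresses are dense in it. It contains every $\omega$ of nullity $d$ whose non-flat vertices span.
\end{proposition}
\begin{proof}
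Fix a set $R$ of $d+1$ vertices. Let $U_R$ be the open subset of $\Sigma_d$ where the nullity is $d$, the set $R$ spans, and no vertex of $R$ is flat. We show that $U_R$ is irreducible, using the vertex-by-vertex construction of \cite{LSS}.

Put $D=n-d-1$ and number the vertices so that $R$ comes last. For $D\le j\le n$, let $\mathcal M_j$ be the set of symmetric $j\times j$ matrices of rank $D$ such that:
\begin{itemize}
\item the off-diagonal entries at non-edges are zero;
\item the leading $D\times D$ block is invertible;
\item for each $v\in R$, the rows indexed by $\{1,\dots,j\}\setminus N[v]$ are independent.
\end{itemize}
The set $\mathcal M_D$ is open in a linear space. A rank $D$ extension of a matrix in $\mathcal M_j$ is determined by the $D$ coefficients that express the new column in terms of the first $D$ columns. The required zeros impose independent linear conditions on these coefficients. So $\mathcal M_{j+1}$ is open in a vector bundle over $\mathcal M_j$.

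The pairs $(M,u)$, where $M\in\mathcal M_n$ and $u\in\ker M$ has no zero coordinate, form an open subset of one more vector bundle. Thus they form an irreducible set. Its image under $(M,u)\mapsto\diag(u)M\diag(u)$ is $U_R$.

A Gstress has no flat vertex, so the Gstresses are a nonempty open subset of every $U_R$. Therefore $\overline{U_R}=\GG$ for all $R$, and $\GG$ is a component. By Lemma~\ref{lem:conic}, a real Gstress is a smooth real point at which the codimension is $\binom{d+1}2$. This gives the dimension and the density of the real Gstresses.
\end{proof}

In particular, the real stress variety of a $(d+1)$-connected graph is irreducible exactly when it is contained in $\GG$.

\section{The whole stress variety}\label{sec:whole}

Every component of $\Sigma_d$ has codimension at most $\binom{d+1}2$ (Theorem~\ref{thm:kutz}). We will show that degenerate stresses are too rare to fill out a component. The key statement is the following.

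\begin{proposition}\label{prop:codim}
Let $G$ be $\kappa$-connected, and let $Z\subseteq\CC^E$ be an irreducible variety whose general point has nullity $k$. If the general point has a flat vertex, then $\codim Z\ge\kappa+k-1$. Otherwise $\codim Z\ge\binom{k+1}2$.
\end{proposition}

\subsection{Fixing one kernel vector}

We need this step twice, so we carry it out in a more general setting. In this subsection $W$ is any finite-dimensional vector space, and $x\mapsto x(e)$, for $e\in E$, are linear forms that span $W^*$. We fix a symmetric bilinear form $\Psi$ and put
\[
Q_\omega(x,y)=\Psi(x,y)+\sum_e\omega_e\,x(e)y(e).
\]
For $F\subseteq E$, let $r(F)$ be the rank of the forms in $F$, and let $W_F$ be the subspace on which they vanish. The matroid connectivity function is
\[
\lambda(F)=r(F)+r(E\setminus F)-\dim W\ge0.
\]

The \defn{zero set} of $x$ is $\{e:x(e)=0\}$. A nonzero kernel vector $x$ with zero set $F$ is \defn{extreme} if $K(\omega)\cap W_F=\CC x$. If $x$ is not extreme, some nonzero kernel vector has a strictly larger zero set. So the zero set of any nonzero kernel vector is contained in that of an extreme one.

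Fix a proper subset $F\subset E$ and put $H=E\setminus F$. For $x\in W_F$, whether $x\in K(\omega)$ depends only on the weights $\omega_H$ on $H$. Let
\[
Y=\{([x],\omega_H):\ x\text{ has zero set }F\text{ and }x\in K(\omega)\}\subseteq\mathbb P W_F\times\CC^H .
\]

\begin{lemma}\label{lem:key}
Let $Z\subseteq\CC^E$ be irreducible and locally closed. Suppose that every $\omega\in Z$ has nullity $k$ and an extreme kernel vector $x$ with zero set $F$. Define $\pi:Z\to Y$ by $\pi(\omega)=([x],\omega_H)$. Then
\[
\codim Z\ge\lambda(F)+k .
\]
If equality holds, the general fiber of $\pi$ has codimension $k-1$ in $\CC^F$, and $\Psi(W_F,W_H)=0$. If also $\Psi=0$, then $Y$ is irreducible and $\pi$ is dominant.
\end{lemma}
\begin{proof}
For fixed $x$, the condition on $\omega_H$ is $\Psi(x,\cdot)+\sum_{e\in H}\omega_e\,x(e)\,(\cdot)(e)=0$. Since no $x(e)$ here is zero, this linear system has rank $r(H)$. Therefore
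\[
\dim Y\le(\dim W-r(F)-1)+(|H|-r(H))=|H|-\lambda(F)-1 .
\]

Now apply Lemma~\ref{lem:tangent} to a component of a fiber of $\pi$. Its tangent vectors satisfy $\sum_{e\in F}\dot\omega_e\,y(e)^2=0$ for all $y\in K(\omega)$. Because $x$ is extreme, some $k-1$ of the forms in $F$ are independent on $K(\omega)$. Their squares are independent too. So the fiber has dimension at most $|F|-k+1$. Adding the two bounds gives the inequality.

If equality holds, both bounds are attained by $\pi(Z)$ and the general fiber. In particular, the points $[x]$ that occur are dense in $\mathbb PW_F$. For each of them the linear system shows that $\Psi(x,\cdot)$ vanishes on $W_H$. When $\Psi=0$, the set $Y$ is a vector bundle over an open subset of $\mathbb PW_F$, and it has the same dimension as $\pi(Z)$.
\end{proof}

\begin{corollary}\label{cor:split}
Suppose that an irreducible variety of codimension $k\ge2$ has general nullity $k$. Then there are a partition $E=E_1\sqcup E_2$ and a decomposition $W=W_1\oplus W_2$ into nonzero subspaces such that $W_1$ vanishes on $E_2$, $W_2$ vanishes on $E_1$, and $\Psi(W_1,W_2)=0$.
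\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:key} to a dense open subset on which one zero set $F$ serves for every point. We get $\lambda(F)=0$, so $W=W_F\oplus W_H$, and the summands are $\Psi$-orthogonal. The first contains $x$. The second has dimension $r(F)\ge k-1$.
\end{proof}

\subsection{Flat vertices and connectivity}\label{sec:flat}

We return to graphs, where $\Psi=0$ and $r(F)$ is the size of a maximal forest in $F$.

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
If there is no flat vertex, use Lemmas~\ref{lem:tangent} and~\ref{lem:conic}. Otherwise, pass to a dense open subset of $Z$ on which a fixed vertex $v$ is flat and a fixed set $F$, containing all edges at $v$, is the zero set of an extreme kernel vector. By Lemma~\ref{lem:key} it is enough to show that $\lambda(F)\ge\kappa-1$.

Let $T\neq\emptyset$ be the set of vertices outside the component of $(V,F)$ that contains $v$. Let $S$ be the set of vertices outside $T$ with a neighbor in $T$, and put $A=V\setminus(S\cup T)$. Then $v\in A$, and $F$ consists of all edges of the connected graph $G[A\cup S]$ together with a set $F_T$ of edges inside $T$.

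Let $G_T$ be the graph on $T\cup S$ formed by the edges that meet $T$. Its edge set is $F_T\cup H$. Say it has $c$ components. In each one, the vertices of $S$ separate those of $T$ from $v$ in $G$. So $|S|\ge c\kappa$, and
\begin{equation}\label{eq:lambda}
\lambda(F)=r(F_T)+r(H)-|T|\ \ge\ r(F_T\cup H)-|T|\ =\ |S|-c\ \ge\ c(\kappa-1)\ \ge\ \kappa-1 .\qedhere
\end{equation}
\end{proof}

\subsection{Reducible stress varieties}\label{sec:examples}

The first obstruction is low connectivity. The argument is adapted from \cite[Lemma 7.10]{CW}.

\begin{lemma}\label{lem:low}
If $G$ is connected but not $(d+1)$-connected, its real and complex stress varieties are reducible.
\end{lemma}
\begin{proof}
Since $n\ge d+2$, there are disjoint nonempty sets $X_1,X_2$ with no edges between them and $|X_1|+|X_2|=n-d$. The product $\det\Omega[X_1]\det\Omega[X_2]$ is an $(n-d)$-minor, so it vanishes on $\Sigma_d$. Choose $|X_i|$ edges that form a spanning tree when $V\setminus X_i$ is contracted to a point. Give them weight $1$ and all other edges weight $0$. Then $\rank\Omega=|X_i|\le n-d-1$ and $\det\Omega[X_i]=1$. So neither factor vanishes on the real stress variety.
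\end{proof}

For the second obstruction, call a connected loopless multigraph with no cut vertex a \defn{block}. For a block with at least two vertices, the weights of positive nullity form an irreducible hypersurface \cite{DSW}. Its equation is real and has degree one in each variable, so its real points are dense.

Let $G$ be $2$-connected, let $S$ be a nonempty vertex set, and let $C$ be a component of $G-S$. The edges that meet $C$ form a block once $S$ is contracted to a point, and $\Omega[C]$ is the matrix of $Q_\omega$ for that block. Different components use disjoint sets of edges.

\begin{definition}
The separator variety of $S$ and distinct components $C_1,\dots,C_j$ of $G-S$ is defined by the equations $\det\Omega[C_1]=\dots=\det\Omega[C_j]=0$.
\end{definition}

It is irreducible of codimension $j$, and its real points are dense.

\begin{lemma}\label{lem:sep}
Let $G$ be $(d+1)$-connected and $d+1\le|S|\le\binom d2+1$. A separator variety of $S$ and $|S|+d-1$ components lies in $\Sigma_d$ but not in $\GG$. If there is one, the real and complex stress varieties are reducible.
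\end{lemma}
\begin{proof}
At any of its points, $\ker\Omega[V\setminus S]$ has dimension at least $|S|+d-1$. The matrix $\Omega$ maps this space into the vectors on $S$ with sum zero, a space of dimension $|S|-1$. So at least $d$ independent kernel vectors vanish on $S$. The separator variety therefore lies in $\Sigma_d$ and contains no Gstress. Its codimension is at most $\binom{d+1}2$, so it cannot be a proper subvariety of $\GG$. Since its real points are dense, some of them lie outside $\GG$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\kappa=\binom d2+2$, and note that $\kappa\ge d+1$. Let $Z$ be a component of $\Sigma_d$ with general nullity $k\ge d$. Then
\[
\codim Z\le\binom{d+1}2<\kappa+k-1 .
\]
By Proposition~\ref{prop:codim}, the general point of $Z$ has no flat vertex and $k=d$. By Proposition~\ref{prop:G}, $Z=\GG$. This proves the statements about irreducibility, dimension and density.

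The ideal of minors does not change if we delete one row of $\Omega$ and the corresponding column. So Theorem~\ref{thm:kutz} shows that the quotient is Cohen--Macaulay. The scheme is irreducible, and it is smooth at a Gstress. Hence it is reduced, and the ideal is prime.

For sharpness, put $\kappa'=\binom d2+1$. If $d\le2$, then $\kappa'=d$, and Lemma~\ref{lem:low} applies to paths and cycles, respectively. If $d\ge3$, then Lemma~\ref{lem:sep} applies to $K_{\kappa',b}$ for every $b\ge\kappa'+d-1$.
\end{proof}

\subsection{Frameworks and sparse matrices}

As in \cite{CGT}, a real framework is \defn{Gstressable} if it affinely spans $\RR^d$ and has a Gstress.

\begin{corollary}
Let $G$ be $\bigl(\binom d2+2\bigr)$-connected. The frameworks that affinely span $\RR^d$ and have a stress matrix of rank $n-d-1$ form an irreducible set, in which the Gstressable frameworks are Zariski dense. Any such framework whose edge directions are not on a conic at infinity is a Euclidean limit of Gstressable frameworks.
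\end{corollary}
\begin{proof}
Consider the pairs $(\omega,\p)$ where $\omega$ has nullity $d$ and $\p$ is a spanning kernel framework. They form an open subset of a vector bundle over an open subset of $\GG$. So they form an irreducible set in which the real pairs with $\omega$ a Gstress are dense. Now project to $\p$. If there is no conic, then $\omega$ is a smooth real point of $\GG$, and hence a Euclidean limit of real Gstresses. The kernels converge as well.
\end{proof}

\begin{corollary}
Let $G$ be $\bigl(\binom d2+1\bigr)$-connected. Let $X_G$ be the generic symmetric $n\times n$ matrix with zeros at the off-diagonal non-edges of $G$. Over $\CC$, its $(n-d+1)$-minors generate a prime ideal of height $\binom{d+1}2$ with Cohen--Macaulay quotient.
\end{corollary}
\begin{proof}
The cone over $G$ is $\bigl(\binom d2+2\bigr)$-connected. Deleting the row and column of the apex from its stress matrix gives $X_G$, up to a linear change of variables.
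\end{proof}

The case $d=2$ is Question~16 of \cite{DK}, over $\CC$. That case also follows from \cite{DSW} by the same coning argument.

\section{One step below the threshold}\label{sec:below}

In this section $G$ is $\kappa$-connected with $\kappa\ge3$.

Consider a cut of $\kappa$ edges. Each side induces a block. Indeed, it is connected because the cut is minimum. If deleting a vertex $w$ split it into two parts, each would send at least $\kappa-1$ edges across the cut, because $G-w$ is $(\kappa-1)$-edge-connected. This is impossible, since $2(\kappa-1)>\kappa$.

\begin{definition}
Suppose both sides of a cut of $\kappa$ edges have at least two vertices. Its cut variety consists of the weights that vanish on the cut and have positive nullity on each side.
\end{definition}

A cut variety is irreducible of codimension $\kappa+2$, its real points are dense, and it lies in $\Sigma_3$. The main result of this section describes the case of equality in Proposition~\ref{prop:codim}.

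\begin{theorem}\label{thm:equality}
Let $k\ge3$. Let $Z\subseteq\CC^E$ be a closed irreducible variety of codimension $\kappa+k-1$ whose general point has nullity $k$ and a flat vertex. Then either $Z$ is the separator variety of $\kappa$ vertices and $\kappa+k-1$ components, or $k=3$ and $Z$ is a cut variety.
\end{theorem}

We keep $Z$ fixed for the rest of the proof. The plan is to study the two sides of the separator $S$ from Section~\ref{sec:flat} in turn.

\subsection{Recognizing the two types}

\begin{lemma}\label{lem:blocks}
For a block, the weights of nullity exactly $j$ have codimension at least $j$, and at least $j+1$ when $j\ge2$.
\end{lemma}
\begin{proof}
Merge parallel edges. With at most two vertices the claim is immediate. Otherwise apply Proposition~\ref{prop:codim} with connectivity $2$.
\end{proof}

\begin{lemma}\label{lem:recognize}
The conclusion of Theorem~\ref{thm:equality} holds in each of these cases.
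\begin{enumerate}
\item[(i)] For some set $S$ of $\kappa$ vertices, $\dim\ker\Omega[V\setminus S]\ge\kappa+k-1$ on $Z$.
\item[(ii)] For some cut of $\kappa$ edges, at least $\kappa-1$ of its weights vanish on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), the general nullities of the blocks given by the components of $G-S$ add up to at least $\codim Z$. These blocks use disjoint sets of edges. By Lemma~\ref{lem:blocks}, exactly $\kappa+k-1$ of them have nullity $1$ and the rest have nullity $0$. So $Z$ lies in a separator variety of the same dimension, and equals it.

In case (ii), $Q_\omega$ is the direct sum of the forms of three blocks: the two sides and the remaining edge of the cut. Their general nullities add up to $k$. The zero weights already account for codimension $\kappa-1$, so by Lemma~\ref{lem:blocks} each nullity is at most $1$. Thus $k=3$ and all three equal $1$. So $Z$ lies in a cut variety, and equals it by dimension.
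\end{proof}

\subsection{The separator}

Take $v,F,H,A,S,T,F_T$ and $G_T$ from the proof of Proposition~\ref{prop:codim}. Normalize the extreme vector $x$ to vanish on $A\cup S$. Equality holds in Lemma~\ref{lem:key} and throughout \eqref{eq:lambda}. So $|S|=\kappa$, and no cycle of $G_T$ meets both $F_T$ and $H$. Connectivity of $G$ also gives two facts.
\begin{enumerate}
\item[(S1)] Every component of $G-S$ is adjacent to every vertex of $S$.
\item[(S2)] Let $w\in T$. A component of $G_T-w$ that meets $T$ contains at least $\kappa-1$ vertices of $S$, so there is at most one such component. The same holds for $G[A\cup S]-w$ and $A$ when $w\in A$.
\end{enumerate}

Let $S^*$ be the set of vertices of $S$ with at least two neighbors in $T$. If $s\in S\setminus S^*$ has neighbor $t\in T$, then the equation $(\Omega x)_s=0$ gives
\begin{equation}\label{eq:pendant}
\omega_{st}=0 .
\end{equation}
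If $S^*$ is empty, Lemma~\ref{lem:recognize}(ii) applies to the edges leaving $T$. So we assume from now on that $S^*\ne\emptyset$, and hence $|T|\ge2$.

Let $G^*$ be $G_T$ with the pendant vertices $S\setminus S^*$ removed. It is connected by (S1). Deleting a vertex of $T$ leaves it connected by (S2). Deleting a vertex of $S^*$ does too, because either $G[T]$ is connected or $S^*=S$. So $G^*$ is $2$-connected, and any two of its edges lie on a common cycle. It contains $F_T$ and some edges of $H$. Therefore $F_T=\emptyset$.

We have shown that $F$ is the edge set of $G[A\cup S]$, that $H$ is the edge set of $G_T$, and that $W_F=\CC^T$. Write $\Omega_H$ for the stress matrix with the weights on $F$ set to zero, and put
\[
\HH=\{w\in\CC^V:(\Omega w)_t=0\text{ for all }t\in T\}.
\]
This space depends only on $\omega_H$.

\subsection{The side where the kernel vector vanishes}

\begin{lemma}\label{lem:A}
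At a general point of $Y$, one of the following holds.
\begin{enumerate}
\item[($\alpha$)] Every element of $\HH$ is constant on $S$.
\item[($\beta$)] There are a vertex $a\in A$, a partition of $S$ into nonempty sets $S_0,S_1$ that are separated by $a$ in $G[A\cup S]$, and a vector $y$ with $\Omega_Hy=0$ that equals $0$ on $S_0$ and $1$ on $S_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the point of $Y$. Let $W'$ be the image of $\HH$ in $\CC^{A\cup S}/\CC\one$. Since $G[A\cup S]$ is connected, the forms $w\mapsto w(e)$, $e\in F$, span the dual of $W'$. The form $w^t\Omega_Hw'$ on $\HH$ descends to a form $\Psi$ on $W'$, because $\HH$ is $\Omega_H$-orthogonal to $\CC^T$.

For any weights on $F$, the kernel of $\Psi+\sum_{e\in F}\omega_e\,w(e)w'(e)$ on $W'$ is the image of $\ker\Omega$. One inclusion is clear. For the other, suppose $w\in\HH$ maps into this kernel. Then $\Omega w\in\HH^\perp=\Omega\,\CC^T$, so $w$ differs from an element of $\ker\Omega$ by an element of $\CC^T$.

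Along the fiber of $\pi$, this kernel is isomorphic to $K(\omega)/\CC x$ and has dimension $k-1\ge2$. The fiber has codimension $k-1$ in $\CC^F$. Corollary~\ref{cor:split} now gives $F=F_1\sqcup F_2$ and a $\Psi$-orthogonal decomposition $W'=W_1\oplus W_2$. Both summands are nonzero, $W_1$ vanishes on $F_2$, and $W_2$ vanishes on $F_1$.

Suppose first that no vertex of $A$ meets both $F_1$ and $F_2$. Then each component of $G[A]$ has all its incident edges in a single $F_i$. If some element of $W_1$ is not constant on $S$, then by (S1) every component has $i=1$. But then every element of $W_2$ is constant on $A\cup S$, which contradicts $W_2\ne0$. The same argument applies with the indices exchanged. So ($\alpha$) holds.

Now suppose that $a\in A$ meets both $F_1$ and $F_2$. Its indicator vector $\one_a$ lies in $\HH$, and $\Psi(\one_a,\cdot)=0$. Write $\one_a=w_1+w_2$ in $W'$, with $w_i\in W_i$. By orthogonality, $\Psi(w_1,\cdot)=0$. We have $w_1(e)=\one_a(e)$ on $F_1$ and $w_1(e)=0$ on $F_2$. So $w_1$ is constant on each component of $G[A\cup S]-a$. Normalize it to equal $1$ at $a$. It is then $0$ on the components joined to $a$ by $F_1$, and $1$ on those joined to $a$ by $F_2$. Both kinds occur, and by (S2) each component meets $S$. Finally, the description of the kernel above, with zero weights on $F$, lifts $w_1$ to a vector $y\in\ker\Omega_H$. So ($\beta$) holds.
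\end{proof}

\subsection{The other side}

\begin{lemma}\label{lem:T}
Fix a partition $S=S_0\sqcup S_1$. Suppose that, on a dense subset of $Y$, there is a vector $y\in\ker\Omega_H$ equal to $0$ on $S_0$ and $1$ on $S_1$. Then $S^*\subseteq S_0$ or $S^*\subseteq S_1$.
\end{lemma}
\begin{proof}
Put $\phi_e=\omega_e\,x(e)$ for $e\in H$. The equation $\Omega_Hx=0$ says that $\phi$ is a circulation on $G_T$. So we can use as free parameters a general $x\in\CC^T$ and a general circulation $\phi$. The restriction of $y$ to $T$ solves a linear system, so it can be chosen to depend rationally on $(x,\phi)$. We take $y$ to be zero on $A$.

Work at a general point, and define the \defn{slope} of $e\in H$ to be $\rho_e=y(e)/x(e)$. Differentiate $\Omega_Hy=0$ in a direction $(\dot x,\dot\phi)$, and pair the result with $w\in\HH$. Since $\dot y\in\CC^T$, we have $w^t\Omega_H\dot y=0$. Since $\dot\omega_e\,x(e)=\dot\phi_e-\omega_e\,\dot x(e)$, what remains is
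\[
\sum_{e\in H}\bigl(\dot\phi_e-\omega_e\,\dot x(e)\bigr)\,\rho_e\,w(e)=0 .
\]
Taking $\dot x=0$ shows that $(\rho_e w(e))_{e\in H}$ is orthogonal to all circulations. So there is a $w'\in\CC^V$ with $w'(e)=\rho_ew(e)$ on $H$. Taking $\dot\phi=0$ then shows that $w'\in\HH$.

We can therefore iterate, starting from $w=x$. For every polynomial $f$, the vector $(f(\rho_e)x(e))_{e\in H}$ is orthogonal to all circulations. By interpolation, for every number $\mu$ and every cycle of $G_T$, the signed sum of $x(e)$ over the edges of slope $\mu$ in the cycle is zero.

Suppose two consecutive edges of a cycle meet at $t\in T$ and have different slopes. Then one of these sums is a linear relation among the coordinates of $x$, with coefficients in $\{0,\pm1\}$, in which $x_t$ appears. A general $x$ satisfies no such relation. As $G^*$ is $2$-connected, all of its edges at a vertex of $T$ thus have the same slope.

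Let $C$ be a component of $G[T]$. All edges of $G^*$ that meet $C$ have one slope $\mu$. By (S1), $y-\mu x$ is constant on $C\cup S^*$. Since $x$ vanishes on $S$, the vector $y$ is constant on $S^*$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The conditions in Lemma~\ref{lem:A} are constructible, and there are finitely many choices of $a,S_0,S_1$. So either ($\alpha$), or ($\beta$) with one fixed choice, holds on a dense open subset of $Y$.

Suppose ($\alpha$) holds there. Since $\pi$ is dominant, it holds at a general $\omega\in Z$, where
\[
\HH=\CC\one\oplus\CC^A\oplus\ker\Omega[T].
\]
The vector $x$ gives a dependence among the rows of $\Omega$ indexed by $T$. So $\dim\HH\ge|A|+\kappa+1$, and $\dim\ker\Omega[T]\ge\kappa$. Also, every element of $K(\omega)$ has a representative that vanishes on $S$. Its restriction to $A$ lies in $\ker\Omega[A]$, and is zero only for multiples of $x$. So $\dim\ker\Omega[A]\ge k-1$. Now Lemma~\ref{lem:recognize}(i) applies.

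Suppose instead that ($\beta$) holds there. By Lemma~\ref{lem:T}, one part $S'$ of the partition contains $S^*$. Each vertex of the other part $S''$ has just one neighbor in $T$.

If $|S''|\le\kappa-2$, then by (S2) a vertex of $S''$ has no neighbor in $A\setminus\{a\}$. It has none in $S'$ either, so its degree is at most $|S''|+1<\kappa$. This is impossible. So $S'$ is a single vertex $s$. By (S2) again, $a$ is the only neighbor of $s$ in $A\cup S$. The edges leaving $T\cup\{s\}$ are therefore $sa$ and one edge at each of the $\kappa-1$ vertices of $S''$. The latter have weight zero by \eqref{eq:pendant}. Now Lemma~\ref{lem:recognize}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Here $\kappa\ge d+1$ and $\kappa+d-1=\binom{d+1}2$. By Proposition~\ref{prop:codim} and Theorem~\ref{thm:kutz}, every component of $\Sigma_d$ has codimension $\binom{d+1}2$ and general nullity $d$. If its general point has no flat vertex, it is $\GG$. Otherwise, Theorem~\ref{thm:equality} shows that it is of type (a) or (b).

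Conversely, the sets in (a) and (b) are irreducible subvarieties of $\Sigma_d$ of codimension $\binom{d+1}2$, with dense real points. So they are components. Those in (a) differ from $\GG$ by Lemma~\ref{lem:sep}. In (b), a side with two or three vertices would send at least six edges across the cut. So each side has at least four vertices. Its indicator vector is a kernel vector, and hence the cut variety contains no Gstress.
\end{proof}

Corollary~\ref{cor:three} follows from Lemma~\ref{lem:low} and the case $d=3$ of Theorem~\ref{thm:components}.

\section{Hardness in unbounded dimension}\label{sec:hard}

We reduce from the clique problem \cite{Karp}. Let $\Gamma$ be a graph on a vertex set $U$, and let $4\le s\le|U|$. Put
\[
d=s^2(s-1),\qquad \tau=\binom{d+1}2,\qquad \mu=s(d+1),\qquad c=\tau-s-d+1 .
\]
Then $\mu\binom s2=\tau$. To build $G$, start with a complete graph on $C=C_0\sqcup U$, where $|C_0|=c$. For each edge $uu'$ of $\Gamma$, add $\mu$ new vertices, each with neighbor set $C_0\cup\{u,u'\}$. Let $I$ be the independent set of new vertices. The graph $G$ has polynomial size, and it is $(d+1)$-connected because $c\ge d+1$. Theorem~\ref{thm:hard} is a consequence of the following.

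\begin{proposition}
If $\Gamma$ has a clique on $s$ vertices, then the real and complex stress varieties of $G$ are reducible. Otherwise $\Sigma_d=\GG$, and both are irreducible.
\end{proposition}
\begin{proof}
Let $U_0$ be a clique on $s$ vertices, and put $S=C_0\cup U_0$. Then $|S|=\binom d2+1$, and $G-S$ has at least $\tau=|S|+d-1$ isolated vertices. So Lemma~\ref{lem:sep} applies.

Conversely, let $Z\ne\GG$ be a component of $\Sigma_d$, and let $\omega\in Z$ be general. Write its nullity as $k_0+k_1\ge d$, where $k_0$ is the dimension of the space of kernel vectors that vanish on $C$. The points $\p_i$, $i\in C$, have an affine span of dimension $k_1$. The edge directions of a simplex are not on a conic at infinity. So by Lemma~\ref{lem:tangent}, the fibers obtained by fixing all weights outside the clique $C$ have codimension at least $\binom{k_1+1}2$ in the space of weights on $C$.

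If $k_0=0$, this forces $k_1=d$. The vertices of $C$ are then non-flat and they span, so $Z=\GG$ by Proposition~\ref{prop:G}. Hence $k_0\ge1$.

Let $J=\{i\in I:\Omega_{ii}=0\}$ and $j=|J|$. The kernel vectors that vanish on $C$ are the null vectors of the $C\times J$ submatrix of $\Omega$. Each column of this submatrix sums to zero. Delete one row indexed by $C_0$, and call the result $B$. Then $\rank B=j-k_0$.

The entries $\Omega_{ii}$ for $i\in J$, and the entries of $B$ at edges, are independent linear coordinates on $\CC^E$. None of them involves the weights on the clique. Let $\epsilon$ be the codimension of the projection of $Z$ to the edge entries of $B$. Then
\[
j+\epsilon+\binom{k_1+1}2\le\codim Z\le\tau\le(c-1)+s+k_0+k_1 .
\]
With $t=\rank B-(c-1)$, this reads
\begin{equation}\label{eq:budget}
t+\epsilon+\binom{k_1}2\le s .
\end{equation}

The $c-1$ rows of $B$ indexed by $C_0$ have no forced zeros. If $t<0$, the usual codimension formula for matrices of bounded rank gives $\epsilon\ge-tk_0$. Then \eqref{eq:budget} gives $k_0\le s+1$ and $k_1\le s$, contradicting $k_0+k_1\ge d$. So $t\ge0$. It follows that $t,\epsilon,k_1\le s$ and $k_0\ge d-s>s$.

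A transcendence basis on $Z$ chosen among the edge entries of $B$ omits $\epsilon$ of them. So after deleting at most $s$ columns, the edge entries that remain are algebraically independent. The rank of such a matrix is the size of a largest matching among its nonzero entries. By K\H{o}nig's theorem, these entries are covered by at most $\rank B=c-1+t$ rows and columns.

More than $\rank B$ columns remain, since $k_0>s$. So some column is not in the cover, and the cover includes all $c-1$ rows from $C_0$. The rest of it consists of a set $U_0\subseteq U$ of at most $s$ rows, and at most $s$ columns. Thus at least $j-2s$ vertices of $J$ come from edges of $\Gamma$ inside $U_0$. Finally,
\[
j-2s\ \ge\ (c-1)+k_0-2s\ \ge\ \tau-4s\ >\ \mu\left(\binom s2-1\right).
\]
So $U_0$ contains $\binom s2$ edges of $\Gamma$, and is a clique on $s$ vertices.
\end{proof}

\appendix
\section{Algebraic geometry background}\label{app}

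A property holds at a \defn{general} point of an irreducible variety if it holds on a dense Zariski open subset. If finitely many constructible sets cover such a subset, one of them contains a dense open subset. For a morphism from an irreducible variety, the dimension of the source is the dimension of the image plus that of a general fiber.

A real algebraic set is irreducible exactly when its complex Zariski closure is. Suppose an irreducible complex variety defined over $\RR$ has a smooth real point. Near that point, the real points form a manifold of the same dimension, in which every proper subvariety is nowhere dense. In particular the real points are Zariski dense. See \cite{BCR} for these facts.

We also use the following theorem. Its first statement is the bound on the codimension of a linear section of the symmetric determinantal variety. Its second is due to Kutz \cite{Kutz}.

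\begin{theorem}\label{thm:kutz}
Let $M$ be a symmetric $r\times r$ matrix of linear forms over $\CC$, and let $1\le d\le r$. Every component of the zero set of the $(r-d+1)$-minors of $M$ has codimension at most $\binom{d+1}2$. If all components have exactly this codimension, then the quotient by the ideal of these minors is Cohen--Macaulay.
\end{theorem}

A Cohen--Macaulay scheme has no embedded components. So it is reduced as soon as each of its components contains a smooth point of the scheme.

\end{document}
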